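\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[A short proof of fast transport averaging]
{A short proof of fast transport averaging\\ for stochastic RDEs with boundary noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cerrai and Freidlin proved that a reaction-diffusion equation with noise
in the domain and on its boundary reduces to a scalar stochastic
differential equation as the diffusion rate $1/\eps$ tends to infinity.
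We give a short proof of this theorem, including the rate of convergence,
under the same hypotheses. The reaction term and the two noises are
collected into one It\^o process with values in a Sobolev space of
negative order. The error made by averaging is then an integral of the
increments of this process over time lags of order $\eps$.
\end{abstract}

\maketitle

\section{Introduction}

A reactant that spreads through its container much faster than it reacts
should be described well by a single number, its mean concentration. If
the reaction rate and the flux through the wall fluctuate randomly, new
spatial inhomogeneities are created at every instant. To justify the
description by one number, one has to show that transport removes them
before they accumulate.

The model for this situation is
\begin{equation}\label{spde}
\begin{cases}
\dfrac{\partial u_\eps}{\partial t}
=\dfrac1\eps\,\mathcal A u_\eps+f(t,x,u_\eps)
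+g(t,x,u_\eps)\,\dfrac{\partial w^Q}{\partial t}, & x\in D,\\[8pt]
\dfrac1\eps\,\dfrac{\partial u_\eps}{\partial\nu}
=\sigma(t,x)\,\dfrac{\partial w^B}{\partial t}, & x\in\partial D,\\[8pt]
u_\eps(0,\cdot)=u_0,
\end{cases}
\end{equation}
with $0<\eps\le1$. Here $D\subset\R^d$ is a smooth bounded domain,
$\mathcal A$ is a second order elliptic operator, not necessarily
symmetric, and $\partial/\partial\nu$ is its conormal derivative. The
noises $w^Q$ and $w^B$ need not be of trace class, and for $d=1$ the
interior noise may be space--time white.

Suppose that the reflecting diffusion generated by $\mathcal A$ has
invariant measure $\mu$ and a spectral gap. Averaging the coefficients
against $\mu$ produces a scalar equation
\begin{equation}\label{sde}
dv=\hat F(t,v)\,dt+\la\hat G(t,v),dw^Q\ra+\la\hat\Sigma(t),dw^B\ra,
\qquad v(0)=\int_Du_0\,d\mu .
\end{equation}
The main theorem of Cerrai and Freidlin \cite[Theorem 4.1]{CF} states that
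$u_\eps\to v$ in $L^p(\Omega;C([\delta,T];L^2(D,\mu)))$ for all $p\ge1$
and $0<\delta<T$, with an explicit bound on the error.

That theorem and its supporting estimates were later used by Cerrai and
Paskal \cite{CP} to study large deviations. Mohammed and Bl\"omker
\cite{MB} obtained related limits for systems with polynomial
nonlinearities. The only proof of the theorem known to us is the original
one. It starts from a heat kernel bound, a description of the domains of
the fractional powers of the generator, and the $H^{3/2}$ regularity of the
Neumann map. It then runs the factorization method four times: for each
noise, once to get bounds uniform in $\eps$ and once to get convergence.
The reaction term has a lemma of its own.

The proof given here needs none of these steps. We regard the three
forcing terms of \eqref{spde} as the differential of a single process $M$
in the dual of $H^\alpha(D)$, for a suitable $\alpha<1$. Let $S$ be the
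semigroup of the diffusion, $P$ the average against $\mu$, and $K=-S'$.
Since $S(r)=P+\int_r^\infty K$, Fubini's theorem gives
\begin{equation}\label{key}
\int_0^tS\Bigl(\frac{t-s}{\eps}\Bigr)\,dM(s)
=PM(t)+\int_0^\infty K(r)\,\bigl[M(t)-M(t-\eps r)\bigr]\,dr,
\end{equation}
where $M=0$ at negative times. The first term on the right drives
\eqref{sde}. In the second, $\eps$ appears only in the time lag, so this
term is as small as the increments of an It\^o process over times of order
$\eps$. One estimate of it yields continuity of paths, solvability of
\eqref{spde} and, through Gronwall's lemma, the theorem. The bound we
obtain is slightly stronger than the original, since it also describes the
initial layer. The fluctuation result of \cite[Section 5]{CF} is not
considered here.

Several of the ingredients are known in other settings. Identity
\eqref{key} is a rescaled form of the integration by parts formula for
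stochastic convolutions with an analytic semigroup; see Da Prato and
Zabczyk \cite[Chapter 5]{DZ}, Gubinelli, Lejay and Tindel \cite{GLT}, and
especially the pathwise mild solutions of Pronk and Veraar \cite{PV}.
Boundary noise is treated as a forcing in a space of negative order by
Schnaubelt and Veraar \cite{SV}, among others. Agresti, Germ and Veraar
\cite{AGV} prove sharp bounds for the interior noise in Bessel potential
spaces of negative order, and the first half of Lemma~\ref{noise} is an
elementary Hilbert space estimate of that kind. Our contribution is to use
these ideas to reduce the averaging problem to \eqref{key}. No result of
these research papers, or of \cite{CF}, is used in the proofs, which rely
only on textbook facts stated where they are needed.

Section~\ref{sec2} contains the assumptions. In Section~\ref{sec3} we prove
\eqref{key}, estimate its last term and solve \eqref{spde}. The averaging
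theorem is in Section~\ref{sec4}.

\section{Notation and assumptions}\label{sec2}

Throughout, $D\subset\R^d$ is a bounded connected open set with $C^\infty$
boundary, $H=L^2(D)$ and $Z=L^2(\partial D)$. We fix $T>0$. The letter $c$
denotes constants that may depend on $T$, on the exponents and on the
coefficients of the problem, but never on $\eps$, $\delta$ or $u_0$.

For $0\le s\le1$, let $H^s$ be the space of restrictions to $D$ of
functions in $H^s(\R^d)$, with the quotient norm, and let $H^{-s}$ be its
dual. We use three standard facts \cite{McL}. The trace is bounded from
$H^s$ to $Z$ if $s>1/2$. The interpolation inequality
$|\varphi|_{H^s}\le c\,|\varphi|_H^{1-s}|\varphi|_{H^1}^s$ holds. Finally,
$H^{-s}$ is isometric to the space of elements of $H^{-s}(\R^d)$ supported
in $\bar D$, so that
\begin{equation}\label{fourier}
|\eta|_{H^{-s}}^2=(2\pi)^{-d}\int_{\R^d}\la\xi\ra^{-2s}\,|\eta(\chi_\xi)|^2\,d\xi,
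\qquad \chi_\xi(x)=e^{-i\xi\cdot x},\quad \la\xi\ra^2=1+|\xi|^2 .
\end{equation}
We identify a function $h$ on $D$ with the functional
$\varphi\mapsto\int_Dh\varphi$, and a function $z$ on $\partial D$ with
$\varphi\mapsto\int_{\partial D}z\varphi$. Thus both $H$ and $Z$ are
continuously embedded in $H^{-s}$ for $s>1/2$. If $d=1$, so is $L^1(D)$,
because then $H^s\subset C(\bar D)$.

The operator and its conormal derivative are
\[
\mathcal Ah=\operatorname{div}(a\nabla h)+b\cdot\nabla h,\qquad
\partial h/\partial\nu=a\nabla h\cdot\nu,
\]
where $a$ and $b$ are smooth on $\bar D$, the matrix $a$ is uniformly
elliptic and $\nu$ is the outward normal.\footnote{In \cite{CF} the conormal
derivative is written $a\nu\cdot\nabla h$. If $a$ is not symmetric, one
passes to our convention by transposing $a$, which only modifies $b$.}
Let $A$ be the realization of $\mathcal A$ in $H$ with the condition
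$\partial h/\partial\nu=0$. In other words, $-A$ is associated with the form
\[
\mathcal E(h,\varphi)=\int_D\bigl(a\nabla h\cdot\nabla\varphi
-(b\cdot\nabla h)\,\varphi\bigr)\,dx,\qquad h,\varphi\in H^1 .
\]
The operators $A$ and $A^\star$ have compact resolvents and generate
positive analytic semigroups, and $e^{tA}1=1$; see
\cite[Chapters 1 and 4]{Ou}. For $\varphi\in D(A^\star)\subset H^1$ and
$h\in H^1$ we have $\mathcal E(h,\varphi)=-\la h,A^\star\varphi\ra_H$.
Taking $h=\varphi$ and using ellipticity, we get
\begin{equation}\label{garding}
|\varphi|_{H^1}^2\le c\,\bigl(|A^\star\varphi|_H+|\varphi|_H\bigr)\,|\varphi|_H,
\qquad\varphi\in D(A^\star).
\end{equation}

Fix $\delta_0$ sufficiently large. The Neumann map $N$ sends $z\in Z$ to
the weak solution of $(\delta_0-\mathcal A)h=0$, $\partial h/\partial\nu=z$.
This means that
$\delta_0\la Nz,\varphi\ra_H+\mathcal E(Nz,\varphi)=\la z,\varphi\ra_Z$
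for all $\varphi\in H^1$, and hence
\begin{equation}\label{neumann}
\la Nz,(\delta_0-A^\star)\varphi\ra_H=\la z,\varphi\ra_Z,
\qquad\varphi\in D(A^\star).
\end{equation}
We need $N$ only to check that our equations are those of \cite{CF}.

\begin{Hypothesis}\label{H1}
There is exactly one invariant probability measure $\mu$ for $e^{tA}$.
With $H_\mu=L^2(D,\mu)$ and $\la h,\mu\ra=\int_Dh\,d\mu$, there are
$c_0,\gamma>0$ for which
\begin{equation}\label{gap}
|e^{tA}h-\la h,\mu\ra|_{H_\mu}\le c_0\,e^{-\gamma t}\,|h|_{H_\mu},
\qquad t\ge0,\quad h\in H_\mu .
\end{equation}
\end{Hypothesis}

The following fact is classical. The construction of $m$ is the one in
\cite[Remark 2.1]{CF}.

\begin{Lemma}\label{density}
We have $\mu(dx)=m(x)\,dx$, where $A^\star m=0$ and $m$ is smooth and
strictly positive on $\bar D$. In particular, $H=H_\mu$ with equivalent
norms.
\end{Lemma}

\begin{proof}
Since $A1=0$, the Fredholm alternative provides $\varphi\ne0$ with
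$A^\star\varphi=0$. By positivity $|\varphi|\le e^{tA^\star}|\varphi|$, and
the two sides have the same integral because $e^{tA}1=1$. So
$m=|\varphi|/\int_D|\varphi|$ is fixed by $e^{tA^\star}$. Hence
$A^\star m=0$ and, by uniqueness, $\mu=m\,dx$. By elliptic regularity
\cite[Chapter 4]{McL}, $m$ is smooth on $\bar D$ and satisfies
$\operatorname{div}(a^{\mathsf T}\nabla m-bm)=0$ in $D$ and
$a\nu\cdot\nabla m=(b\cdot\nu)\,m$ on $\partial D$. The strong maximum
principle excludes zeros of $m$ in $D$. At a zero on $\partial D$ the
outward derivative $a\nu\cdot\nabla m$ would vanish, contrary to Hopf's
lemma \cite[Section 3.2]{GT}.
\end{proof}

\begin{Hypothesis}\label{H2}
The functions $f,g\colon[0,T]\times D\times\R\to\R$ and
$\sigma\colon[0,T]\times\partial D\to\R$ are measurable, $f$ and $g$ are
Lipschitz in the last variable uniformly in the others, and
\[
\sup_{t\le T}\,\bigl(|f(t,\cdot,0)|_H+|g(t,\cdot,0)|_H
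+|\sigma(t,\cdot)|_{L^\infty(\partial D)}\bigr)<\infty .
\]
\end{Hypothesis}

The bound on $f(t,\cdot,0)$ and $g(t,\cdot,0)$ is implicit in \cite{CF},
where it is used in the form of linear growth, and is made explicit in
\cite{CP}. We write $F(t,h)=f(t,\cdot,h(\cdot))$, and we denote by $G(t,h)$
and $\Sigma(t)$ the multiplications by $g(t,\cdot,h(\cdot))$ and
$\sigma(t,\cdot)$.

The noises are
\[
w^Q(t)=\sum_k\lambda_ke_k\,\beta_k(t),\qquad
w^B(t)=\sum_k\theta_kf_k\,\hat\beta_k(t).
\]
Here $\{e_k\}$ and $\{f_k\}$ are orthonormal bases of $H$ and $Z$, the
sequences $\{\lambda_k\}$ and $\{\theta_k\}$ are nonnegative and bounded,
and the $\beta_k$, $\hat\beta_k$ are independent Brownian motions on a
stochastic basis $(\Omega,\mathcal F,\mathcal F_t,\mathbb P)$. Terms with
$\lambda_k=0$ are omitted from all sums.

\begin{Hypothesis}\label{H3}
If $d\ge2$, then $\sum_k\lambda_k^\rho\,|e_k|_\infty^2<\infty$ and
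$\sum_k\theta_k^\beta<\infty$ for some $\rho<2d/(d-2)$ and
$\beta<2d/(d-1)$. Nothing is required if $d=1$.
\end{Hypothesis}

Increasing $\rho$ and $\beta$ if necessary, we may assume that both exceed
$2$. The restrictions on them then read $2\rho/(\rho-2)>d$ and
$\beta/(\beta-2)>d$. By taking $\alpha_0$ close to $1/2$ and $\alpha$ close
to $1$, we can therefore fix $1/2<\alpha_0<\alpha<1$ such that
\begin{equation}\label{alpha}
2\alpha\,\frac{\rho}{\rho-2}>d,\qquad
2\alpha_0+2(\alpha-\alpha_0)\,\frac{\beta}{\beta-2}>d .
\end{equation}
If $d=1$, we fix any $\alpha\in(1/2,1)$. In both cases we set
\[
U=H^{-\alpha}.
\]

\section{Bounds for the convolution and solvability of (\ref{spde})}\label{sec3}

We first show that both noises are Hilbert--Schmidt with values in $U$.
The operator $A$ plays no part in this.

\begin{Lemma}\label{noise}
Under Hypothesis \ref{H3}, for all $h\in H$ and
$\psi\in L^\infty(\partial D)$,
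\[
\sum_k\lambda_k^2\,|he_k|_U^2\le c\,|h|_H^2,\qquad
\sum_k\theta_k^2\,|\psi f_k|_U^2\le c\,|\psi|_\infty^2 .
\]
\end{Lemma}

\begin{proof}
Since $|\chi_\xi|=1$, Bessel's inequality gives, for every $\xi\in\R^d$,
\begin{equation}\label{bessel}
\sum_k|(he_k)(\chi_\xi)|^2\le|h|_H^2,\qquad
\sum_k|(\psi f_k)(\chi_\xi)|^2\le|\psi|_Z^2 .
\end{equation}
If $d=1$, then $\la\xi\ra^{-2\alpha}$ is integrable, and the lemma follows
from \eqref{fourier}.

Let $d\ge2$. For $x\ge0$, $q>2$ and $s<\alpha$, Young's inequality with
exponents $q/2$ and $q/(q-2)$ gives
\[
x^2\la\xi\ra^{-2\alpha}\le x^q\la\xi\ra^{-2s}
+\la\xi\ra^{-2s-2(\alpha-s)q/(q-2)} .
\]
We use this with $(x,q,s)=(\lambda_k,\rho,0)$ and with
$(x,q,s)=(\theta_k,\beta,\alpha_0)$. In both cases the last term is
integrable, by \eqref{alpha}. Multiply by the $k$th term of the
corresponding sum in \eqref{bessel}, sum over $k$ and integrate in $\xi$.
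By \eqref{fourier}, the result is
\begin{align*}
\sum_k\lambda_k^2\,|he_k|_U^2&\le\sum_k\lambda_k^\rho\,|he_k|_H^2+c\,|h|_H^2,\\
\sum_k\theta_k^2\,|\psi f_k|_U^2&\le
\sum_k\theta_k^\beta\,|\psi f_k|_{H^{-\alpha_0}}^2+c\,|\psi|_Z^2 .
\end{align*}
Since $|he_k|_H\le|e_k|_\infty|h|_H$ and
$|\psi f_k|_{H^{-\alpha_0}}\le c\,|\psi f_k|_Z\le c\,|\psi|_\infty$,
Hypothesis~\ref{H3} completes the proof.
\end{proof}

Next we extend the semigroup and the average to $U$ by duality. For
$\eta\in U$ and $r>0$, define $S(r)\eta\in H$ and the constant function
$P\eta\in H$ by
\[
\la S(r)\eta,h\ra_H=\eta(e^{rA^\star}h)\quad(h\in H),\qquad P\eta=\eta(m).
\]
For $h\in H$ and $z\in Z$ we then have
\begin{equation}\label{dictionary}
\begin{aligned}
S(r)h&=e^{rA}h, & Ph&=\la h,\mu\ra,\\
S(r)z&=(\delta_0-A)e^{rA}Nz,\qquad & Pz&=\delta_0\la Nz,\mu\ra .
\end{aligned}
\end{equation}
The first line is immediate, and for $d=1$ it extends by density to
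$h\in L^1(D)$. The second line is \eqref{neumann} with
$\varphi=e^{rA^\star}h$ and with $\varphi=m$. Below, $\|\cdot\|$ is the norm
of $\mathcal L(U,H)$.

\begin{Lemma}\label{kernel}
Under Hypothesis \ref{H1}, the map $S\colon(0,\infty)\to\mathcal L(U,H)$ is
of class $C^1$, and $\|S(r)\|\le c\,(1+r^{-\alpha/2})$. With $K=-S'$,
\[
S(r)=P+\int_r^\infty K(s)\,ds,\qquad\text{and}\qquad
\int_0^\infty r^\kappa\,\|K(r)\|\,dr<\infty\quad\text{for all }\kappa>\alpha/2 .
\]
\end{Lemma}

\begin{proof}
Let $r\le1$. Analyticity gives $|A^\star e^{rA^\star}h|_H\le c\,r^{-1}|h|_H$.
By \eqref{garding} and interpolation,
$|e^{rA^\star}h|_{H^\alpha}\le c\,r^{-\alpha/2}|h|_H$, that is,
$\|S(r)\|\le c\,r^{-\alpha/2}$. Since $S(r+s)=e^{sA}S(r)$ for all $r,s>0$,
the map $S$ is smooth and $K(r)=-Ae^{rA/2}S(r/2)$. Hence
$\|K(r)\|\le c\,r^{-1-\alpha/2}$ for $r\le1$.

Let $r\ge1$. We have $PS(1/2)=P$ because $A^\star m=0$, and $Ae^{A/2}P=0$
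because $A1=0$. Therefore
\[
S(r)-P=\bigl(e^{(r-1/2)A}-P\bigr)S(\tfrac12),\qquad
K(r)=-Ae^{A/2}\bigl(e^{(r-1)A}-P\bigr)S(\tfrac12).
\]
By \eqref{gap} and Lemma~\ref{density}, both operators have norm at most
$c\,e^{-\gamma r}$. All the assertions follow.
\end{proof}

Let $\{W_k\}$ be an enumeration of all the $\beta_k$ and $\hat\beta_k$.
For a $U$-valued It\^o process with progressively measurable coefficients
we write
\[
M(t)=\int_0^tX(s)\,ds+\sum_k\int_0^tX_k(s)\,dW_k(s),\qquad
n_M^2=|X|_U^2+\sum_k|X_k|_U^2,
\]
and we put $M(t)=0$ for $t<0$. We shall work with exponents
\begin{equation}\label{large}
p>\frac2{1-\alpha},\qquad \kappa=\frac12-\frac1p,
\end{equation}
so that $\kappa>\alpha/2$. On any interval $I=[t_1,t_2]\subset[0,T]$, the
Burkholder--Davis--Gundy and H\"older inequalities give
\begin{equation}\label{bdg}
\E\sup_{s\in I}|M(s)-M(t_1)|_U^p
\le c\,\E\Bigl(\int_In_M^2\,ds\Bigr)^{p/2}
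\le c\,|I|^{\kappa p}\,\E\int_In_M^p\,ds .
\end{equation}
The next lemma is the only estimate of a convolution that we need.

\begin{Lemma}\label{main}
Assume Hypothesis \ref{H1}. Let $p$ and $\kappa$ satisfy \eqref{large}, and
let $n_M$ be bounded on $[0,T]$ by a random variable in $L^p(\Omega)$. Then
the process
\[
R_\eps M(t):=\int_0^tS\Bigl(\frac{t-s}\eps\Bigr)\,dM(s)-PM(t)
\]
has a version with continuous paths in $H$, and
\begin{equation}\label{rest}
\E\sup_{s\le t}|R_\eps M(s)|_H^p\le c\,\eps^{\kappa p}\,\E\int_0^tn_M^p\,ds,
\qquad t\le T .
\end{equation}
\end{Lemma}

\begin{proof}
By Lemma~\ref{kernel} and the stochastic Fubini theorem
\cite[Chapter 4]{DZ}, for each $t$, almost surely,
\begin{equation}\label{layer}
R_\eps M(t)=\int_0^t\!\int_0^\infty\mathbf 1_{\{s>t-\eps r\}}K(r)\,dr\,dM(s)
=\int_0^\infty K(r)\,\bigl[M(t)-M(t-\eps r)\bigr]\,dr .
\end{equation}
The interchange is allowed if the $L^2(\Omega\times[0,t])$ norm of
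$\mathbf 1_{\{s>t-\eps r\}}\|K(r)\|\,n_M(s)$ is integrable in $r$. This
holds because that norm is at most a constant times $r^{1/2}\|K(r)\|$.

For $\tau>0$, let $\Delta(\tau)=\sup_{s\le t}|M(s)-M(s-\tau)|_U$. For any
$s\in[0,t]$, the points $(s-\tau)^+$ and $s$ lie together in one of the
intervals $I_j=[j\tau,(j+2)\tau]\cap[0,t]$, $0\le j\le t/\tau$. These
intervals cover almost every point at most twice. So \eqref{bdg} yields
\[
\E\,\Delta(\tau)^p\le2^p\sum_j\E\sup_{s\in I_j}|M(s)-M(j\tau)|_U^p
\le c\,\tau^{\kappa p}\,\E\int_0^tn_M^p\,ds .
\]
By Minkowski's inequality,
\[
\Bigl|\int_0^\infty\|K(r)\|\,\Delta(\eps r)\,dr\Bigr|_{L^p(\Omega)}
\le c\,\eps^\kappa\Bigl(\E\int_0^tn_M^p\,ds\Bigr)^{1/p}
\int_0^\infty r^\kappa\|K(r)\|\,dr,
\]
and the last integral is finite by Lemma~\ref{kernel}. This proves
\eqref{rest} for the version given by the right-hand side of
\eqref{layer}. With $t=T$, it also provides an almost surely integrable
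majorant for the integrand there, so this version is continuous by
dominated convergence.
\end{proof}

We now turn to \eqref{spde}. The equation in the next definition is the one
used in \cite{CF}.

\begin{Definition}
A \emph{mild solution} of \eqref{spde} is an adapted process $u$ with
continuous paths in $H$ such that, for each $t\le T$, almost surely,
\begin{align*}
u(t)=e^{tA/\eps}u_0&+\int_0^te^{(t-s)A/\eps}F(s,u(s))\,ds
+\int_0^te^{(t-s)A/\eps}G(s,u(s))\,dw^Q(s)\\
&+(\delta_0-A)\int_0^te^{(t-s)A/\eps}N\bigl[\Sigma(s)\,dw^B(s)\bigr].
\end{align*}
\end{Definition}

For any continuous adapted $H$-valued process $u$, set
\[
M_u(t)=\int_0^tF(s,u(s))\,ds+\int_0^tG(s,u(s))\,dw^Q(s)
+\int_0^t\Sigma(s)\,dw^B(s).
\]
By Lemma~\ref{noise} and Hypothesis~\ref{H2}, this is an It\^o process in
$U$, and
\begin{equation}\label{lip}
n_{M_u}\le c\,(1+|u|_H),\qquad n_{M_u-M_{u'}}\le c\,|u-u'|_H .
\end{equation}
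The integral $\int_0^tS((t-s)/\eps)\,dM_u(s)$ exists because $\|S\|^2$ is
locally integrable. By \eqref{dictionary} and the closedness of $A$, it is
the sum of the three integral terms in the definition. So $u$ is a mild
solution exactly when
\begin{equation}\label{mild}
u(t)=e^{tA/\eps}u_0+PM_u(t)+R_\eps M_u(t).
\end{equation}

\begin{Theorem}\label{exist}
Under Hypotheses \ref{H1}--\ref{H3}, for every $u_0\in H$ and
$\eps\in(0,1]$ there is exactly one mild solution $u_\eps$ of \eqref{spde}.
It belongs to $L^p(\Omega;C([0,T];H))$ for all $p\ge1$.
\end{Theorem}

\begin{proof}
Let $p$ satisfy \eqref{large}, and denote the right-hand side of
\eqref{mild} by $\Lambda u(t)$. By \eqref{bdg}, Lemma~\ref{main} and
\eqref{lip}, $\Lambda$ maps the space of adapted processes in
$L^p(\Omega;C([0,T];H))$ into itself, and
\[
\E\sup_{s\le t}|\Lambda u(s)-\Lambda u'(s)|_H^p
\le c\int_0^t\E\,|u(s)-u'(s)|_H^p\,ds .
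\]
Thus some iterate of $\Lambda$ is a contraction, and $\Lambda$ has a fixed
point.

Let $u$ and $u'$ be any two mild solutions, and let $T_j$ be the first time
at which $|u|_H+|u'|_H\ge j$. The same estimates, applied to $M_u-M_{u'}$
stopped at $T_j$, show that the bounded function
$\phi(t)=\E\,\mathbf 1_{\{t\le T_j\}}|u(t)-u'(t)|_H^p$ satisfies
$\phi(t)\le c\int_0^t\phi$. Hence $\phi=0$ for every $j$, and $u=u'$. In
particular, the fixed point does not depend on $p$.
\end{proof}

\section{The averaging result}\label{sec4}

We identify real numbers with constant functions on $D$. The coefficients
of the limiting equation \eqref{sde} are defined, as in \cite{CF}, by
\begin{gather*}
\hat F(t,v)=\la F(t,v),\mu\ra,\qquad
\la\hat G(t,v),h\ra_H=\la G(t,v)h,\mu\ra,\\
\la\hat\Sigma(t),z\ra_Z=\delta_0\la N[\Sigma(t)z],\mu\ra,
\end{gather*}
for $v\in\R$, $h\in H$ and $z\in Z$. By \eqref{dictionary}, they are
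obtained by applying $P$ to $F$, $G$ and $\Sigma$. Thus
$\hat G(t,v)=g(t,\cdot,v)\,m$ and
$\hat\Sigma(t)=\sigma(t,\cdot)\,m|_{\partial D}$, and \eqref{sde} reads
\begin{equation}\label{limit}
v(t)=Pu_0+PM_v(t).
\end{equation}
This is a scalar It\^o equation with Lipschitz coefficients of linear
growth. It has a unique strong solution, and
\begin{equation}\label{vbound}
\E\sup_{t\le T}|v(t)|^p\le c\,(1+|u_0|_H^p),\qquad p\ge1 .
\end{equation}
The initial layer is the deterministic function
\[
\ell_\eps(t)=e^{tA/\eps}u_0-\la u_0,\mu\ra .
\]

\begin{Theorem}\label{averaging}
Assume Hypotheses \ref{H1}--\ref{H3}, and let $p\ge1$ and $\theta<1$. There
is a constant $c=c_{T,p,\theta}$ such that, for all $u_0\in H$ and
$\eps\in(0,1]$,
\begin{equation}\label{strong}
\E\sup_{t\in[0,T]}|u_\eps(t)-v(t)-\ell_\eps(t)|_{H_\mu}^p
\le c\,\eps^{p\theta/2}\bigl(1+|u_0|_{H_\mu}^p\bigr),
\end{equation}
and, for all $\delta\in(0,T]$,
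\begin{equation}\label{result}
\E\sup_{t\in[\delta,T]}|u_\eps(t)-v(t)|_{H_\mu}^p
\le c\,\eps^{p\theta/2}\bigl(1+|u_0|_{H_\mu}^p\bigr)
+c\,e^{-\gamma p\delta/\eps}\,|u_0|_{H_\mu}^p .
\end{equation}
In particular, $u_\eps\to v$ in $L^p(\Omega;C([\delta,T];H_\mu))$ as
$\eps\to0$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{density}, we may use the norm of $H$ throughout. From
\eqref{gap} we get
\begin{equation}\label{ell}
|\ell_\eps(t)|_H\le c\,e^{-\gamma t/\eps}|u_0|_H,\qquad
\int_0^\infty|\ell_\eps(t)|_H^2\,dt\le c\,\eps\,|u_0|_H^2 .
\end{equation}
So \eqref{result} follows from \eqref{strong}. By Jensen's inequality, it is
enough to prove \eqref{strong} for $p$ so large that \eqref{large} holds and
$\kappa\ge\theta/2$.

Let $y=u_\eps-v-\ell_\eps$. Subtracting \eqref{limit} from \eqref{mild}, we
find
\[
y=P(M_{u_\eps}-M_v)+R_\eps M_{u_\eps}.
\]
The function $Y(t)=\E\sup_{s\le t}|y(s)|_H^p$ is finite, by
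Theorem~\ref{exist} and \eqref{vbound}. Apply the first inequality of
\eqref{bdg} to the first term and \eqref{rest} to the second. In view of
\eqref{lip},
\[
Y(t)\le c\,\E\Bigl(\int_0^t|y+\ell_\eps|_H^2\,ds\Bigr)^{p/2}
+c\,\eps^{\kappa p}\,\E\int_0^t\bigl(1+|y+v+\ell_\eps|_H^p\bigr)\,ds .
\]
Since $\eps\le1$ and $\kappa<1/2$, the bounds \eqref{vbound} and
\eqref{ell} give
\[
Y(t)\le c\int_0^tY(s)\,ds+c\,\eps^{\kappa p}\bigl(1+|u_0|_H^p\bigr).
\]
Gronwall's lemma now yields \eqref{strong}.
\end{proof}

\begin{Remark}\leavevmode
\begin{enumerate}
\item In \cite[Theorem 4.1]{CF}, the right-hand side of \eqref{result} is
printed as
\begin{equation}\label{printed}
c\,(\eps+\eps^{p\theta/2})\bigl(1+|u_0|_{H_\mu}^p\bigr)
+e^{-\gamma p\delta/\eps}\,|u_0|_{H_\mu}^p,
\end{equation}
with an extra term $\eps$ and no constant before the exponential. This
bound follows from \eqref{result}, with the same $c$, as soon as
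$e^{-\gamma p\delta/\eps}\le\eps$, hence for each $\delta>0$ and all small
$\eps$. It follows for all $\eps\in(0,1]$ if $c$ is allowed to depend on
$\delta$, because $e^{-\gamma p\delta/\eps}\le\eps/(\gamma p\delta)$.

\item A bound that is uniform in both $\delta$ and $\eps$ needs the constant
before the exponential, and the proof in \cite{CF} also produces one. To see
that it is needed, we use the fact that a drift can speed up relaxation
\cite{HHS}. Let $D$ be the unit disc, $\vartheta$ the polar angle and
$\mathcal A=\Delta+|x|^2\partial_\vartheta$. Then $\mu$ is uniform and
$\operatorname{Re}\la Ah,h\ra_H=-|\nabla h|_H^2$. Let $\gamma_1$ be the first
positive Neumann eigenvalue of $-\Delta$. Its eigenspace is spanned by
$J_1(\sqrt{\gamma_1}\,|x|)e^{\pm i\vartheta}$ and contains no eigenfunction
of $A$. So every eigenvalue of $A$ on functions of mean zero has real part
less than $-\gamma_1$. As the semigroup is analytic and compact,
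\eqref{gap} holds with some $\gamma>\gamma_1$. Now take a real $u_0\ne0$ in
that eigenspace. The derivative of $|e^{rA}u_0|_H^2$ at $r=0$ is
$-2\gamma_1|u_0|_H^2$, so $|e^{rA}u_0|_H>e^{-\gamma r}|u_0|_H$ for some
$r>0$. With $f=g=\sigma=0$ and $\delta=\eps r$, the bound \eqref{printed}
fails as $\eps\to0$.

\item The uniform estimate
$\sup_{\eps\le1}\E\sup_{t\le T}|u_\eps(t)|_H^p\le c\,(1+|u_0|_H^p)$, which
is a step in the original proof, is here a consequence of \eqref{strong},
\eqref{vbound} and \eqref{ell}.

\item The upper bound on $\beta$ was used only to arrange \eqref{alpha}, and
for that $1+\beta/(\beta-2)>d$ is enough. Theorem~\ref{averaging} therefore
remains true under the weaker restriction $\beta<2(d-1)/(d-2)$. For $d=2$,
any finite $\beta$ is allowed.
\end{enumerate}
\end{Remark}

\end{document}
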